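\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\cat}{{}^\frown}

\title[Slowly growing chromatic numbers of finite subgraphs]
{An elementary construction of graphs with slowly growing chromatic numbers of finite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C63. Secondary 05C15, 03E05.}
\keywords{Uncountable graphs, chromatic number, interlacing sequences}

\begin{document}
\begin{abstract}
	We give a short, self-contained proof of Lambie-Hanson's theorem that the
	chromatic numbers of the finite subgraphs of an $\aleph_1$-chromatic graph can
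	grow arbitrarily slowly. The graph is given by an explicit formula, and the proof
	needs neither club guessing nor elementary submodels. It also lowers the number
	of vertices required from $2^{\aleph_1}$ to $2^{\aleph_0}$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of De Bruijn and Erd\H{o}s \cite{de_bruijn_erdos}, a graph $G$ of
infinite chromatic number has finite subgraphs of arbitrarily large chromatic
number. For $k \in \bb{N}$, write $f_G(k)$ for the smallest number of vertices in
a subgraph of $G$ whose chromatic number is at least $k$. Erd\H{o}s, Hajnal, and
Szemer\'{e}di \cite{erdos_hajnal_szemeredi} asked whether $f_G$ can outgrow any
prescribed function when $G$ is uncountably chromatic. Komj\'{a}th and Shelah
\cite{komjath_shelah} used forcing to show that a positive answer is consistent,
and Lambie-Hanson then settled the problem in $\mathsf{ZFC}$.

\begin{theorem}[{Lambie-Hanson \cite[Theorem A]{lambie_hanson}}] \label{lh_theorem}
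	Given any $f:\bb{N} \rightarrow \bb{N}$, one can find a graph $G$ with
	$2^{\aleph_1}$ vertices and chromatic number $\aleph_1$ that satisfies
	$f_G(k) \geq f(k)$ for all $k \geq 3$.
\end{theorem}

The proof in \cite{lambie_hanson}, the only earlier one known to us, has four
ingredients. Shelah's club-guessing theorem \cite{shelah} assigns an
$\omega$-sequence to each ordinal of countable cofinality below $\omega_2$. A chain
of elementary submodels is used to find two such sequences that interlace in a
prescribed way. Short odd cycles are excluded by quoting a theorem of Erd\H{o}s and
Hajnal on Specker graphs \cite[Theorem 7.4]{erdos_hajnal}, a version of which is
proved in the separate note \cite{lambie_hanson_note}. Finally, the graph is built
on a tree of partial colorings, so that each countable coloring can be defeated by a
recursion of length $\omega_2$.

We give a proof from first principles. It yields the following statement, of which
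Theorem~\ref{lh_theorem} is the case $\mu = 2^{\aleph_1}$.

\begin{THMA}
	Let $f:\bb{N} \rightarrow \bb{N}$, and let $\mu \geq 2^{\aleph_0}$ be a cardinal.
	Then some graph $G$ with $|G| = \mu$ and $\chi(G) = \aleph_1$ satisfies
	$f_G(k) \geq f(k)$ for all $k \geq 3$.
\end{THMA}

A vertex of our graph is a pair $(r,x)$, where $r$ is an infinite binary sequence and
$x$ is an increasing $\omega$-sequence of countable ordinals. Vertices $(r,x)$ and
$(s,y)$ with $r \neq s$ are adjacent when $x$ and $y$ interlace in one fixed pattern
for long enough, the required length being determined by the first place at which
$r$ and $s$ differ. This saves work in three places. Since \emph{all} increasing
sequences $x$ are available, a diagonalization of length $\omega$ replaces both club
guessing and the elementary submodels. The coordinate $r$ replaces the tree and the
transfinite recursion by the pigeonhole principle. And a single pattern, whose odd
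cycles can be handled in a few lines, replaces the concatenated Specker types.

Several ideas are inherited. The plan of splitting the edges into countably many
bipartite layers, so that the union of the high layers has no short odd cycles, comes
from \cite{komjath_shelah}. Graphs of large odd girth defined by interlacing patterns
go back to \cite{erdos_hajnal}, and obtaining the layers by imposing such patterns on
ever longer initial segments of $\omega$-sequences is the approach of
\cite{lambie_hanson}. Our ``large'' sets express the familiar iterated quantifier
``for uncountably many'', which appears in both \cite{komjath_shelah} and
\cite{lambie_hanson}. Splitting a complete graph into bipartite layers by first
differences is classical, and Jo\'{o} \cite{joo} used first differences in his simple
construction, of size $2^{\aleph_0}$, for the analogous problem on dichromatic numbers
of digraphs.

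By Theorem A, the Continuum Hypothesis alone gives examples of size $\aleph_1$. In
\cite{lambie_hanson}, examples of this size are obtained from the stronger principle
$\diamondsuit$, and they have the additional property of being Hajnal-M\'{a}t\'{e}
graphs. We show that this second result of \cite{lambie_hanson} can be deduced
from Theorem A without returning to the construction.

\begin{THMB}[Lambie-Hanson \cite{lambie_hanson}]
	Assume $\diamondsuit$, and let $f:\bb{N} \rightarrow \bb{N}$. Then some
	Hajnal-M\'{a}t\'{e} graph $K$ with $|K| = \chi(K) = \aleph_1$ satisfies
	$f_K(k) \geq f(k)$ for all $k \geq 3$.
\end{THMB}

Section~\ref{interlacing_section} defines the interlacing pattern and shows that it
admits no short odd cycles. Section~\ref{large_section} introduces large sets and
finds the pattern between any two of them. Section~\ref{main_section} combines these
facts to prove Theorem A, and Section~\ref{diamond_section} deduces Theorem B.
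Section~\ref{question_section} discusses the two questions posed in
\cite{lambie_hanson}.

\subsection{Notation and conventions}

We work in $\mathsf{ZFC}$, and $\bb{N} = \{0, 1, 2, \ldots\}$. The set of countable
ordinals is $\omega_1$; recall that each of its countable subsets is bounded and each
of its uncountable subsets is unbounded. Sequences are indexed from $0$. We write
$x \restriction n$ for the first $n$ terms of $x$, and $t \cat x$ for the finite
sequence $t$ followed by $x$. For distinct $r, s \in \{0,1\}^{\bb{N}}$, let
$\Delta(r,s)$ be the least $i$ with $r(i) \neq s(i)$.

Graphs are simple and undirected. We write $|G|$ for the number of vertices of $G$
and $\chi(G)$ for its chromatic number. Recall that a graph without odd cycles is
$2$-colorable.

\section{Interlacing and odd cycles} \label{interlacing_section}

Throughout the paper, $X$ denotes the set of all strictly increasing functions from
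$\bb{N}$ to $\omega_1$. Note that $|X| = \aleph_1^{\aleph_0} = 2^{\aleph_0}$.

\begin{definition}
	For $x, y \in X$ and $n \in \bb{N}$, write $x \rightarrow_n y$ if
	\[
		y(2i) < x(i) < y(2i+1) \quad \text{for all } i < n.
	\]
	We say that $x$ and $y$ \emph{$n$-interlace} if $x \rightarrow_n y$ or
	$y \rightarrow_n x$.
\end{definition}

Sequences that $n$-interlace also $m$-interlace for every $m \leq n$. Passing from
one of two interlacing sequences to the other roughly doubles or halves the index at
which a given ordinal is reached, and an odd number of doublings and halvings cannot
cancel. The next lemma makes this precise.

\begin{lemma} \label{odd_lemma}
	Suppose that $\ell$ is odd and $n \geq 8^\ell$. Then there are no
	$x_0, \ldots, x_\ell \in X$ such that $x_\ell = x_0$ and, for every $j < \ell$,
	the sequences $x_j$ and $x_{j+1}$ $n$-interlace.
\end{lemma}

\begin{proof}
	Suppose that there are. Call step $j$ \emph{forward} if
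	$x_j \rightarrow_n x_{j+1}$ and \emph{backward} if $x_{j+1} \rightarrow_n x_j$.
	No step is both, as one sees by comparing first terms. Since $\ell$ is odd, we may
	assume, reversing the list if necessary, that there are more backward steps than
	forward steps.

	Put $w_0 = 2^\ell$. Let $w_{j+1} = 2w_j$ if step $j$ is forward, and
	$w_{j+1} = w_j/2$ if it is backward. Then each $w_j$ is a positive integer less
	than $4^\ell$, and $w_\ell \leq w_0/2$. For $j \leq \ell$, set
	\[
		i_j = (\ell + j) w_j,
	\]
	so that $i_j < 2\ell \cdot 4^\ell \leq 8^\ell \leq n$. If step $j$ is forward, then
	$2i_j < i_{j+1}$, and hence
	\[
		x_j(i_j) < x_{j+1}(2i_j + 1) \leq x_{j+1}(i_{j+1}).
	\]
	If step $j$ is backward, then $i_j < 2i_{j+1}$, and hence
	\[
		x_j(i_j) < x_j(2i_{j+1}) < x_{j+1}(i_{j+1}).
	\]
	Together these give $x_0(i_0) < x_\ell(i_\ell) = x_0(i_\ell)$. This is impossible,
	because $x_0$ is increasing and $i_\ell = 2\ell w_\ell \leq \ell w_0 = i_0$.
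\end{proof}

\section{Large sets} \label{large_section}

For $A \subseteq X$ and a finite sequence $t$ of countable ordinals, let
$A_t = \{x \in X \mid t \cat x \in A\}$. Observe that $(A_t)_u = A_{t \cat u}$.

\begin{definition}
	Let $A \subseteq X$.
	\begin{enumerate}
		\item $A$ is \emph{$0$-large} if it is nonempty.
		\item $A$ is \emph{$(n+1)$-large} if $A_{\langle \alpha \rangle}$ is $n$-large
		for uncountably many $\alpha < \omega_1$.
		\item $A$ is \emph{large} if it is $n$-large for every $n \in \bb{N}$.
	\end{enumerate}
\end{definition}

\begin{lemma} \label{partition_lemma}
	If $X = \bigcup_{m \in \bb{N}} A^m$, then some $A^m$ is large.
\end{lemma}

\begin{proof}
	Otherwise, choose for each $m$ a number $n_m$ such that $A^m$ is not $n_m$-large.
	We build $x \in X$ one term at a time so that, for every $i \in \bb{N}$,
	\begin{equation} \label{invariant}
		A^m_{x \restriction i} \text{ is not $(n_m - i)$-large whenever } n_m \geq i.
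	\end{equation}
	This holds for $i = 0$. Suppose that $x \restriction i$ satisfies
	\eqref{invariant}. For each $m$ with $n_m > i$, there are then only countably many
	$\alpha$ for which $A^m_{(x \restriction i) \cat \langle \alpha \rangle}$ is
	$(n_m - i - 1)$-large. Choose $x(i) < \omega_1$ above all of these ordinals, for
	all such $m$, and above the earlier terms of $x$. Then \eqref{invariant} holds
	for $i+1$.

	Now take $m$ with $x \in A^m$. By \eqref{invariant} with $i = n_m$, the set
	$A^m_{x \restriction n_m}$ is empty. But it contains
	$\langle x(n_m), x(n_m + 1), \ldots \rangle$, a contradiction.
\end{proof}

\begin{lemma} \label{interlacing_lemma}
	If $A$ is $n$-large and $B$ is $2n$-large, then $x \rightarrow_n y$ for some
	$x \in A$ and $y \in B$.
\end{lemma}

\begin{proof}
	We use induction on $n$. For $n = 0$, any $x \in A$ and $y \in B$ will do. Suppose
	that $A$ is $(n+1)$-large and $B$ is $(2n+2)$-large. Choose ordinals
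	$\beta < \alpha < \gamma$, in this order, so that $B_{\langle \beta \rangle}$ is
	$(2n+1)$-large, $A_{\langle \alpha \rangle}$ is $n$-large, and
	$B_{\langle \beta, \gamma \rangle}$ is $2n$-large. The inductive hypothesis gives
	$x' \in A_{\langle \alpha \rangle}$ and $y' \in B_{\langle \beta, \gamma \rangle}$
	with $x' \rightarrow_n y'$. Then $x = \langle \alpha \rangle \cat x'$ lies in $A$,
	$y = \langle \beta, \gamma \rangle \cat y'$ lies in $B$, and
	$x \rightarrow_{n+1} y$.
\end{proof}

\section{Proof of Theorem A} \label{main_section}

We recall the statement and then write down the graph.

\begin{THMA}
	Let $f:\bb{N} \rightarrow \bb{N}$, and let $\mu \geq 2^{\aleph_0}$ be a cardinal.
	Then some graph $G$ with $|G| = \mu$ and $\chi(G) = \aleph_1$ satisfies
	$f_G(k) \geq f(k)$ for all $k \geq 3$.
\end{THMA}

\begin{proof}
	Adding isolated vertices changes neither $\chi(G)$ nor $f_G$, so we may assume that
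	$\mu = 2^{\aleph_0}$. Replacing $f(k)$ by $\max_{j \leq k} f(j)$, we may also assume
	that $f$ is nondecreasing.

	Fix any $R \subseteq \{0,1\}^{\bb{N}}$ of size $\aleph_1$, and put
	$N(d) = 8^{f(2^{d+2})}$ for $d \in \bb{N}$. Let $G$ be the graph on $R \times X$ in
	which
	\[
		(r,x) \text{ is adjacent to } (s,y) \iff
		r \neq s, \text{ and $x$ and $y$ $N(\Delta(r,s))$-interlace.}
	\]
	Then $|G| = 2^{\aleph_0}$.

	\begin{claim}
		If $k \geq 3$ and $H$ is a subgraph of $G$ with at most $f(k)$ vertices, then
		$\chi(H) < k$.
	\end{claim}

	\begin{proof}
		Take $d \in \bb{N}$ with $2^{d+1} < k \leq 2^{d+2}$. Split the vertices $(r,x)$
		of $H$ into at most $2^d$ classes according to $r \restriction d$. If $(r,x)$ and
		$(s,y)$ are adjacent and lie in the same class, then $\Delta(r,s) \geq d$, so $x$
		and $y$ $8^{f(k)}$-interlace. Every cycle in $H$ has length at most $f(k)$, so
		Lemma~\ref{odd_lemma}, applied to the second coordinates, shows that no class
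		contains an odd cycle. Giving each class two colors of its own, we obtain
		$\chi(H) \leq 2^{d+1} < k$.
	\end{proof}

	\begin{claim}
		$\chi(G) = \aleph_1$.
	\end{claim}

	\begin{proof}
		The map $(r,x) \mapsto r$ is a proper coloring, so $\chi(G) \leq \aleph_1$.
		Let $c:R \times X \rightarrow \bb{N}$ be arbitrary. For each $r \in R$,
		Lemma~\ref{partition_lemma} gives a color $m_r$ such that
		\[
			A^r = \{x \in X \mid c(r,x) = m_r\}
		\]
		is large. As $R$ is uncountable, $m_r = m_s$ for some distinct $r, s \in R$. By
		Lemma~\ref{interlacing_lemma}, there are $x \in A^r$ and $y \in A^s$ that
		$N(\Delta(r,s))$-interlace. The vertices $(r,x)$ and $(s,y)$ are adjacent and have
		the same color, so $c$ is not proper.
	\end{proof}

	The two claims prove the theorem.
\end{proof}

\section{Hajnal-M\'{a}t\'{e} graphs from diamond} \label{diamond_section}

The proof of Theorem~\ref{lh_theorem} is now complete. This section derives Theorem B
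from Theorem A.

\begin{definition}
	A graph on $\omega_1$ is a \emph{Hajnal-M\'{a}t\'{e} graph} if, for each
	$\beta < \omega_1$, the neighbors of $\beta$ below $\beta$ form either a finite set
	or a cofinal subset of $\beta$ of order type $\omega$.
\end{definition}

We use $\diamondsuit$ in the following standard form: there are functions
$g_\beta:\beta \rightarrow \beta$, for $\beta < \omega_1$, such that
$\{\beta \mid g \restriction \beta = g_\beta\}$ is stationary for every
$g:\omega_1 \rightarrow \omega_1$. It implies the Continuum Hypothesis. The method
below, in which $\beta$ is joined to one earlier vertex of each guessed color, is the
usual way of building Hajnal-M\'{a}t\'{e} graphs; see \cite{hajnal_mate} and
\cite{lambie_hanson}.

\begin{THMB}
	Assume $\diamondsuit$, and let $f:\bb{N} \rightarrow \bb{N}$. Then some
	Hajnal-M\'{a}t\'{e} graph $K$ with $|K| = \chi(K) = \aleph_1$ satisfies
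	$f_K(k) \geq f(k)$ for all $k \geq 3$.
\end{THMB}

\begin{proof}
	Since $2^{\aleph_0} = \aleph_1$, there is a graph $G$ on $\omega_1$ as in Theorem A.
	For infinite $\beta < \omega_1$, put $v_\beta = g_\beta(0)$ and
	$c_\beta(\alpha) = g_\beta(1 + \alpha)$ for $\alpha < \beta$. For finite $\beta$, put
	$v_\beta = 0$. Then, for every vertex $v$ of $G$ and every
	$c:\omega_1 \rightarrow \bb{N}$, stationarily many $\beta$ satisfy $v_\beta = v$ and
	$c_\beta = c \restriction \beta$.

	Define $K$ on $\omega_1$ as follows. For each nonzero limit ordinal
	$\beta < \omega_1$, fix an increasing sequence
	$\langle \eta_\beta(m) \mid m \in \bb{N} \rangle$ cofinal in $\beta$. For each $m$,
	join $\beta$ to the least $\alpha$, if there is one, such that
	\[
		\eta_\beta(m) < \alpha < \beta, \qquad c_\beta(\alpha) = m, \qquad
		v_\alpha \text{ is adjacent to } v_\beta \text{ in } G.
	\]
	At most $m$ neighbors of $\beta$ lie below $\eta_\beta(m)$, so $K$ is a
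	Hajnal-M\'{a}t\'{e} graph. The map $\beta \mapsto v_\beta$ is a homomorphism from $K$
	to $G$. Pulling colorings back along it, we see that, for $k \geq 3$, each subgraph of
	$K$ on fewer than $f(k)$ vertices is $(k-1)$-colorable.

	It remains to check that no $c:\omega_1 \rightarrow \bb{N}$ is a proper coloring of
	$K$. For a vertex $v$ of $G$ and $m \in \bb{N}$, let
	\[
		T(v,m) = \{\alpha < \omega_1 \mid c(\alpha) = m \text{ and $v_\alpha$ is adjacent
		to $v$ in $G$}\}.
	\]
	Let $D_v$ consist of the nonzero countable limit ordinals that are limit points of
	$T(v,m)$ for every $m$ for which this set is uncountable. Then $D_v$ is a club, so
	uncountably many $\beta \in D_v$ satisfy $v_\beta = v$ and
	$c_\beta = c \restriction \beta$. Choose an uncountable set $B_v$ of such $\beta$ on
	which $c$ takes a constant value $m_v$.

	Since $\chi(G) = \aleph_1$, there are adjacent vertices $u$ and $v$ of $G$ with
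	$m_u = m_v$; call this number $m$. The set $T(v,m)$ contains $B_u$ and is therefore
	uncountable. Any $\beta \in B_v$ is thus a limit point of $T(v,m)$. By the definition
	of $K$, it is joined to some $\alpha < \beta$ with
	$c(\alpha) = c_\beta(\alpha) = m = c(\beta)$. Hence $c$ is not proper.
\end{proof}

\section{Questions} \label{question_section}

Two questions are posed at the end of \cite{lambie_hanson}. One asks whether the
chromatic number in Theorem~\ref{lh_theorem} can be made arbitrarily large. Our
construction reaches every uncountable value up to the continuum.

\begin{remark}
	Theorem A holds with $\chi(G) = \lambda$ for every uncountable cardinal
	$\lambda \leq 2^{\aleph_0}$. If $\lambda$ is regular, replace $\omega_1$ by
	$\lambda$, ``uncountably many'' by ``$\lambda$ many'', and ``countably many'' by
	``fewer than $\lambda$'', and take $|R| = \lambda$. The proof of
	Lemma~\ref{partition_lemma} then applies to covers by fewer than $\lambda$ sets, we
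	still have $|X| = \lambda^{\aleph_0} = 2^{\aleph_0}$, and the rest is unchanged. If
	$\lambda$ is singular, take the disjoint union of the graphs obtained for the regular
	uncountable cardinals below $\lambda$.

	An argument of Komj\'{a}th and Shelah \cite[proof of Theorem 3]{komjath_shelah} shows
	that one cannot go further in $\mathsf{ZFC}$. Add one Cohen real, and let $f$ be a
	function that is not eventually dominated by any function of the ground model. In the
	extension, let $G$ be an infinitely chromatic graph on an ordinal, with
	$f_G(k) \geq f(k)$ for all large $k$. Each condition in the generic filter determines
	a ground-model subgraph $Z$ of $G$, consisting of the edges that it forces into $G$.
	Each such $Z$ is finitely chromatic, since otherwise $f_Z$ would be a ground-model
	function eventually dominating $f$. As $G$ is the union of these countably many
	subgraphs, $\chi(G) \leq 2^{\aleph_0}$.
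\end{remark}

The other question concerns the number of vertices. Theorem A answers it positively
under the Continuum Hypothesis, and further consistent examples are given in
\cite{komjath_shelah} and \cite{lambie_hanson_uhrik}. We do not know the answer in
general.

\begin{question}[Lambie-Hanson \cite{lambie_hanson}]
	Does $\mathsf{ZFC}$ prove that each $f:\bb{N} \rightarrow \bb{N}$ is eventually
	dominated by $f_G$ for some uncountably chromatic graph $G$ on $\omega_1$?
\end{question}

\end{document}
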